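\documentclass[12pt]{extarticle}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue]{hyperref}
\usepackage{titlesec}
\titleformat{\section}[hang]{\normalfont\bfseries}{\thesection.}{1em}{}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}

\title{\bf Coupled Cluster Degrees of All Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We compute the coupled cluster degree of every Grassmannian. It counts pairs
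of a standard Young tableau and an excited Young diagram of the same shape, and
it can be read off from a Hankel determinant. This extends the formula of Borovik,
Sturmfels and Sverrisd\'ottir for lines. We deduce that the coupled cluster degree is
less than eight times the Pl\"ucker degree, which is optimal, and we construct real
symmetric Hamiltonians for which all solutions are real. We also prove that the
underlying graph and its toric degeneration always have squarefree Gr\"obner bases.
\end{abstract}

\section{Introduction}

\noindent
After discretization, the energy levels of $d$ electrons in $n$ spin-orbitals are the
eigenvalues of a symmetric matrix $H$ of size $\binom{n}{d}$, called the Hamiltonian.
Coupled cluster theory trades this large linear problem for a smaller nonlinear one
\cite{FO, FSS}. If only single excitations are kept, then the quantum state $\psi$ is a vector
of Pl\"ucker coordinates, and one has to solve
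\begin{equation}
\label{eq:CC}
(H\psi)_* \,=\, \lambda\, \psi_* \quad {\rm for} \quad \psi \in \Gr(d,n).
\end{equation}
Throughout, we set $c = n-d \geq 1$ and $N = dc$. The star retains the $N+1$ coordinates
$\psi_I$ with $|I \backslash [d]| \leq 1$. The number of complex solutions of (\ref{eq:CC})
for generic $H$ is the {\em CC degree} of $\Gr(d,n)$.

Let $\U \simeq \CC^N$ be the chart of row spaces of matrices $[\,{\rm I}_d \,\, X\,]$, where
$X = [x_{ij}]$ has format $d \times c$. The {\em graph} $\G(d,n)$ is the closure of
$\{(\psi_*,\psi) : \psi \in \U\}$ in $\PP^N \times \PP^{\binom{n}{d}-1}$. Its multidegree
$\delta_j$ is the number of its points on $N-j$ general hyperplanes in the first factor and
$j$ general hyperplanes in the second. Borovik, Sturmfels and Sverrisd\'ottir \cite{BSS}
identified the CC degree with $\delta_0 + \cdots + \delta_N$. For $d=2$ they showed that this sum
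is $2C_{n-1}-1$, where $C_m$ is the $m$th Catalan number. For $d \geq 3$ they computed
individual values. Later, Feigin \cite{Fei} constructed a toric degeneration of
$\G(d,n)$, and Feigin and Makhlin \cite{FM} decomposed its coordinate ring
into irreducible representations. These results describe the Hilbert function of the graph.
Our first theorem evaluates the multidegrees.

Let $\square$ be the $d \times c$ rectangle. For a partition $\mu \subseteq \square$, we write
$f^\mu$ for the number of standard Young tableaux of shape $\mu$. An {\em excited diagram} of $\mu$
is a subset of $\square$ that arises from the Young diagram of $\mu$ by moves
$(i,j) \mapsto (i+1,j+1)$. Such a move is allowed when $(i+1,j)$, $(i,j+1)$ and $(i+1,j+1)$ are vacant
boxes of $\square$. Let $E_\mu$ be the number of these diagrams. Finally,
$e_k(z) = \sum_{i=0}^k z^i/i!$ is the truncated exponential series.

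\begin{theorem} \label{thm:formula}
For all $d$ and $n$, the CC degree of $\,\Gr(d,n)$ equals
$\,\sum_{\mu \subseteq \square} f^\mu E_\mu$. More precisely, $\delta_j$ is the sum of the terms with
$|\mu| = j$. If $d \leq c$, then
\begin{equation}
\label{eq:hankel}
\sum_{j=0}^N \delta_j \frac{z^j}{j!} \,\,=\,\,
\frac{\det \bigl[\, (c-d+i+j)! \cdot e_{c-d+i+j+1}(z) \,\bigr]_{0 \leq i,j < d}}
{\prod_{i=0}^{d-1} i!\,(c-d+i)!}.
\end{equation}
\end{theorem}

The assumption $d \leq c$ costs nothing, since transposing $X$ exchanges $d$ and $c$.
The first formula is proved in Section~\ref{sec2}, and the determinant in Section~\ref{sec3}.
There we also compare the CC degree with the Pl\"ucker degree $f^\square$. The general bound in
\cite[Theorem 5.2]{FSS} allows their ratio to be as large as $N+1$. In fact it is bounded by a constant.

\begin{theorem} \label{thm:eight}
For $2 \leq d \leq n-2$, the CC degree of $\,\Gr(d,n)$ is at least $\frac{9}{2} \deg \Gr(d,n)$ and
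less than $\,8 \deg \Gr(d,n)$. Both constants are optimal.
\end{theorem}

It is asked in \cite[Remark 6]{BSS} whether all solutions of (\ref{eq:CC}) can be real and
nondegenerate. The construction given there needs a squarefree Gr\"obner basis, and it
produces a matrix that is not symmetric. In Section~\ref{sec2} we answer the question for true Hamiltonians.

\begin{theorem} \label{thm:real}
For all $d$ and $n$, there is a nonempty open set of real symmetric matrices $H$ for which all
$\,\sum_\mu f^\mu E_\mu$ complex solutions of (\ref{eq:CC}) are real and nondegenerate.
\end{theorem}

Section~\ref{sec4} is about \cite[Conjecture 14]{BSS}. Replacing each minor of $X$ by its diagonal term
turns the graph into a toric variety $\T(d,n)$, whose polytope is denoted ${\rm CFFLV}(d,n)$.

\begin{theorem} \label{thm:groebner}
The following statements hold for all $d$ and $n$.
\begin{enumerate}
\item The coordinates on $\G(d,n)$ form a Khovanskii basis for every diagonal monomial order.
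\item The ideals of $\,\G(d,n)$ and $\T(d,n)$ have a common squarefree initial ideal.
\item The polytope ${\rm CFFLV}(d,n)$ has a regular unimodular triangulation, and its normalized volume is the
CC degree of $\,\Gr(d,n)$.
\end{enumerate}
\end{theorem}

Part 1 and the volume statement can be deduced from \cite{Fei, FM}. What is new here is part~2,
together with the triangulation. For $\T(d,n)$ we use the reverse lexicographic order proposed in \cite{BSS}.
For $\G(d,n)$ we compare diagonal weights first and break ties by that order. We do not decide whether
the weights can be omitted; see Remark~\ref{rmk:order}.

\smallskip

We end the introduction with the smallest case that is not covered by the formula for lines.

\begin{example}[$d=3, n=6$] \label{ex:36}
The partitions of $4$ in the $3 \times 3$ square are $(3,1)$, $(2,2)$ and $(2,1,1)$. They have
$3,2,3$ standard tableaux and $2,6,2$ excited diagrams. Hence $\delta_4 = 6+12+6$.
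The full list of multidegrees is
$$ (\delta_0,\ldots,\delta_9) \,=\, (1,3,6,12,24,36,42,42,42,42). $$
By (\ref{eq:hankel}), its exponential generating function is
$$ \frac{1}{4} \det \begin{bmatrix} e_1 & e_2 & 2e_3 \\ e_2 & 2e_3 & 6e_4 \\ 2e_3 & 6e_4 & 24 e_5 \end{bmatrix}
\,=\, 1 + 3z + 6\,\frac{z^2}{2!} + \cdots + 42\, \frac{z^9}{9!}. $$
The sum of the multidegrees is $250$, as computed in \cite{BSS, FSS}. By Theorem~\ref{thm:real},
some real symmetric $20 \times 20$ matrix has $250$ real solutions. In the same way, Theorem~\ref{thm:formula}
gives the CC degrees $2883$ for $\Gr(3,7)$ and $154441$ for $\Gr(4,8)$. \hfill $\diamond$
\end{example}

\section{Degenerating the graph}
\label{sec2}

In this section we prove the first formula in Theorem~\ref{thm:formula}, and then Theorem~\ref{thm:real}.
We label the Pl\"ucker coordinate with indices $i_1 < \cdots < i_d$ by the partition
$\nu = (c+1-i_1,\ldots,c+d-i_d)$. Then $\U = \{\psi_\square \neq 0\}$, and $x_{ij} = \pm\psi_\nu/\psi_\square$ for
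a partition $\nu$ of size $N-d+i-j$. The coordinates $\xi_\nu$ on $\PP^N$ carry the same labels as the entries of $\psi_*$.

For $\mu \subseteq \square$ we consider the two Schubert varieties
$$ \Sigma_\mu = \{\psi_\nu = 0 \text{ unless } \nu \supseteq \mu\} \quad {\rm and} \quad
\Omega_\mu = \{\psi_\nu = 0 \text{ unless } \nu \subseteq \mu\}. $$
They are stable under opposite Borel subgroups $B$ and $B^-$, respectively.
The variety $\Omega_\mu$ has dimension $|\mu|$ and degree $f^\mu$, and the classes $[\Sigma_\mu]$ and
$[\Omega_\mu]$ are dual bases for the intersection pairing \cite{Bri}.
The group $B$ fixes the origin of $\U$. The group $B^-$ consists of the upper triangular matrices, acting from the right,
so it acts on $\U$ by affine-linear maps.

Let $Z_\mu$ be the closure of $\Sigma_\mu \cap \U$ in $\PP^N$. This is a cone over the origin,
so its degree is the multiplicity of $\Sigma_\mu$ at that point. We use three known facts.
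\begin{enumerate}
\item[(F1)] The degree of $Z_\mu$ equals $E_\mu$ \cite{IN, Kre}.
\item[(F2)] Let $(\alpha \,|\, \beta)$ be the Frobenius coordinates of the complementary partition
$\mu^\vee = (c-\mu_d,\ldots,c-\mu_1)$. Then $E_\mu = \det \bigl[ \binom{\alpha_i+\beta_j}{\alpha_i} \bigr]$ \cite{HT, LW}.
\item[(F3)] The minors of $X$ that vanish on $Z_\mu$ form a Gr\"obner basis of its prime ideal,
with the antidiagonals as leading terms.
\end{enumerate}
For (F3), reverse the columns of $X$. The ideal then becomes the ideal cogenerated by a minor \cite[Section 5]{BV},
and Herzog and Trung \cite{HT} proved that its minors form a Gr\"obner basis for a diagonal order.

\begin{proposition} \label{prop:multideg}
The multidegrees of $\,\G(d,n)$ are $\,\delta_j = \sum_{|\mu| = j} f^\mu E_\mu$.
\end{proposition}

\begin{proof}
Let $L \subset \U$ be a general affine subspace of dimension $j$, and let $\overline{L}$ be its
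closure in $\Gr(d,n)$. General hyperplanes miss the boundary of the graph, so $\delta_j$ is the Pl\"ucker degree of
$\overline{L}$. By duality, $[\overline{L}] = \sum_{|\mu|=j} a_\mu [\Omega_\mu]$ with
$a_\mu = [\overline{L}] \cdot [\Sigma_\mu]$. It suffices to show $a_\mu = \deg Z_\mu$.

By Kleiman's theorem, a general translate $g \Sigma_\mu$ meets $\overline{L}$ in $a_\mu$ points,
all of which lie in $L$. Products of elements of $B^-$ and $B$ are dense in ${\rm GL}_n$, and $B$ preserves $\Sigma_\mu$. Hence
we can take $g$ to be a general element of $B^-$. Then $g^{-1}L$ is again a general affine subspace of $\U$,
and it meets $\Sigma_\mu \cap \U$ in $\deg Z_\mu$ points. Now apply (F1).
\end{proof}

Let $V \subset \PP^{N+\binom{n}{d}}$ be the projectivization of the affine cone over $\G(d,n)$.
It has dimension $N+1$ and degree $D = \delta_0 + \cdots + \delta_N$; see \cite{vdW}. Each Hamiltonian
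defines a linear space
$$ \Lambda_H \,=\, \{ (\xi,\psi) \,:\, \xi = (H\psi)_* \} $$
of codimension $N+1$. We first check that symmetric matrices provide enough such spaces.

\begin{lemma} \label{lem:avoid}
Let $W \subset \PP^{N+\binom{n}{d}}$ be a variety of dimension at most $N$. Then
$\Lambda_H \cap W = \varnothing$ for a generic symmetric matrix $H$.
\end{lemma}

\begin{proof}
No point of $\Lambda_H$ has $\psi = 0$. If $\psi \neq 0$, then the linear map $H \mapsto H \psi$ on symmetric matrices
is surjective. Hence the symmetric matrices $H$ with $(\xi,\psi) \in \Lambda_H$ form an affine space of codimension
$N+1$. The union of these spaces over $W$ has positive codimension.
\end{proof}

Every solution of (\ref{eq:CC}) gives a point $(\lambda \psi_*,\psi)$ in $V \cap \Lambda_H$.
The map $(\psi,\lambda) \mapsto (\lambda\psi_*,\psi)$ identifies $\U \times \CC^*$ with the open subset
$\{\xi_\square \psi_\square \neq 0\}$ of $V$. For generic symmetric $H$, Lemma~\ref{lem:avoid} places
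all of $V \cap \Lambda_H$ in this subset. Thus $V \cap \Lambda_H$ is finite, it is the solution scheme of
(\ref{eq:CC}), and it has length $D$. This recovers \cite[Theorem 1]{BSS}. With
Proposition~\ref{prop:multideg}, it proves the first formula in Theorem~\ref{thm:formula}.

We turn to real solutions. As in \cite[Remark 6]{BSS}, we degenerate $V$ to a union of linear spaces.
To keep $H$ symmetric, we must scale $\xi_\nu$ and $\psi_\nu$ by reciprocal factors. Given integers $u(\nu)$,
let $\Delta$ be the diagonal matrix with entries $\varepsilon^{u(\nu)}$, let $\Delta_*$ be its truncation, and set
$$ \tau_\varepsilon(\xi,\psi) \,=\, (\Delta_*^{-1} \xi,\, \Delta \psi). $$
Consider a real variety $W$ of pure dimension $N+1$ and degree $D$. We call a real symmetric matrix $H$
{\em good} for $W$ if $W \cap \Lambda_H$ consists of exactly $D$ points and these are all real.

\begin{lemma} \label{lem:lift}
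Let $W$ and $W_0$ be real varieties of pure dimension $N+1$ and degree $D$, such that
$W_0 \subseteq \lim_{\varepsilon \to 0} \tau_\varepsilon W$. If $H$ is good for $W_0$, then
$\Delta H \Delta$ is good for $W$ for all small $\varepsilon > 0$.
\end{lemma}

\begin{proof}
The limit of the cycles $\tau_\varepsilon W$ is effective of degree $D$, so it equals the reduced cycle $W_0$.
Hence the zero-cycles $\tau_\varepsilon W \cdot \Lambda_H$ are defined for small $\varepsilon$, and they converge
to $W_0 \cdot \Lambda_H$. This is a sum of $D$ distinct real points. For small $\varepsilon > 0$,
exactly one point of $\tau_\varepsilon W \cap \Lambda_H$ lies near each of them. That point is real, since its
complex conjugate has the same property. Finally, $\tau_\varepsilon^{-1} \Lambda_H = \Lambda_{\Delta H \Delta}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
We degenerate in two steps. Let $V_1$ be the union of the joins $Z_\mu * \Omega_\mu$ for $\mu \subseteq \square$,
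where $Z_\mu$ lies in the $\xi$-space and $\Omega_\mu$ lies in the $\psi$-space. These joins are distinct. They have
dimension $N+1$ and degree $f^\mu E_\mu$. By Proposition~\ref{prop:multideg}, $V_1$ has degree $D$.

The first step is a version of the degeneration of the diagonal \cite[Section 3]{Bri}. Take $u(\nu) = |\nu|$.
Then $\Delta$ is induced by a diagonal matrix in ${\rm GL}_n$, so $V$ is invariant under
$(\Delta_*,\Delta)$. Hence $\tau_\varepsilon V$ contains all points $(s \psi_*, t \Delta^2 \psi)$ with $\psi \in \U$.
The chart $\{\psi_\mu \neq 0\}$ of $\Gr(d,n)$ is a vector space $W^+ \oplus W^-$, on whose summands $\Delta$ acts with
positive and negative powers of $\varepsilon$. Here $W^+$ is dense in $\Sigma_\mu$ and $W^-$ is dense in $\Omega_\mu$.
Let $y^+ \in W^+ \cap \U$ and $y^- \in W^-$. The point $y = y^+ + \Delta^{-2} y^-$ tends to $y^+$, so it lies in $\U$ for small $\varepsilon$.
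Meanwhile $\Delta^2 y = \Delta^2 y^+ + y^-$ tends to $y^-$. This shows $V_1 \subseteq \lim \tau_\varepsilon V$.

For the second step, take $u(\nu) = -|\nu|^2$. The limit of a variety is cut out by the initial forms of its equations,
where $\psi_\nu$ has weight $-|\nu|^2$ and $\xi_\nu$ has weight $|\nu|^2$, and the largest weight wins.
For incomparable partitions $\nu$ and $\nu'$, the straightening law \cite[Section 4]{BV} writes $\psi_\nu \psi_{\nu'}$ as a linear
combination of products $\psi_\pi \psi_{\pi'}$ with $|\pi| < \min(|\nu|,|\nu'|)$ and $|\pi|+|\pi'| = |\nu|+|\nu'|$.
By convexity, $\psi_\nu \psi_{\nu'}$ is the initial form of this relation. The standard monomials
form a basis of the coordinate ring of $\Omega_\mu$. Hence $\Omega_\mu$ degenerates to the union of $f^\mu$ coordinate subspaces,
one for each saturated chain of partitions from $\varnothing$ to $\mu$.

On the $\xi$-side, the entry $x_{ij}$ has weight $(N-d+i-j)^2$. The weights of the terms of a minor
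differ only in the contribution $-2\sum ij$. By the rearrangement inequality, the antidiagonal is the unique term
of largest weight. By (F1) and (F3), $Z_\mu$ degenerates to a union of $E_\mu$ distinct coordinate subspaces.
A chain determines its top element $\mu$. Therefore $\lim \tau_\varepsilon V_1$ contains a union $V_2$ of
$D$ distinct coordinate subspaces of dimension $N+1$.

Apply Lemma~\ref{lem:avoid} to the union of all smaller coordinate subspaces in $V_2$. For a generic real
symmetric $H$, the space $\Lambda_H$ meets each component of $V_2$ in one point, and this point lies on no other component. So $H$ is good for $V_2$.
Two applications of Lemma~\ref{lem:lift} give a matrix that is good for $V$. By B\'ezout's theorem, its $D$ intersection
points are simple. They remain simple and real when the matrix is perturbed among real symmetric matrices.
After a generic perturbation, $V \cap \Lambda_H$ is the solution scheme of (\ref{eq:CC}).
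\end{proof}

\section{Hankel determinants and bounds}
\label{sec3}

We now prove (\ref{eq:hankel}) and Theorem~\ref{thm:eight}. Order the set $P = [d] \times [c]$ by
$(i,j) \preceq (i',j')$ if $i \geq i'$ and $j \leq j'$. The antichains $A$ of $P$, including
the empty one, are the diagonals of the minors of $X$. We write $\det_A$ for the minor and $x^A$ for its diagonal term.
The bigraded coordinate rings of $\G(d,n)$ and $\T(d,n)$ are the subalgebras
\begin{equation}
\label{eq:RS}
R \,=\, \CC[\,s,\ s x_p,\ t \det\nolimits_A\,] \quad {\rm and} \quad
S \,=\, \CC[\,s,\ s x_p,\ t x^A\,]
\end{equation}
of $\CC[s,t,X]$, where $p$ runs over $P$ and $A$ over all antichains.
Let $R_{a,b}$ and $S_{a,b}$ be the components of degree $a$ in $t$ and degree $b$ in $s$, and put $y_+ = \max(y,0)$.
The next result follows from \cite{Fei} and \cite[Section 3]{FM}. We include a short proof.
The use of Greene's theorem is taken from \cite{FM}.

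\begin{proposition} \label{prop:hilbert}
We have $\,\dim R_{a,b} = \dim S_{a,b} = \sum_\nu s_\nu(1^d)\, s_\nu(1^c)$. Here $s_\nu$ is the
Schur polynomial, and the sum is over all partitions $\nu$ with $\sum_i (\nu_i-a)_+ \leq b$.
\end{proposition}

\begin{proof}
Let ${\bf v} \in \NN^P$. The monomial $x^{\bf v} t^a s^b$ lies in $S$ if and only if there are antichains with
$\one_{A_1} + \cdots + \one_{A_a} \leq {\bf v}$ and $|{\bf v}| - \sum |A_i| \leq b$.
Reverse the rows of the matrix ${\bf v}$, and let $\nu$ be its shape under the RSK correspondence.
By Greene's theorem \cite{Gre}, the largest possible value of $\sum |A_i|$ is the number of boxes in the first $a$ columns of $\nu$.
So the condition reads $\sum_i (\nu_i-a)_+ \leq b$. This gives the formula for $S_{a,b}$.

By Cauchy's formula, $\CC[X]$ is the direct sum of distinct irreducible ${\rm GL}_d \times {\rm GL}_c$-modules
of dimensions $s_\nu(1^d) s_\nu(1^c)$. The submodule $R_{a,b}$ is spanned by products of $a$ minors and at most $b$ variables.
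By Pieri's rule, each $\nu$ occurring in it arises by adding at most $b$ boxes to a partition with at most $a$ columns.
Hence $\dim R_{a,b} \leq \dim S_{a,b}$. Conversely, every monomial in $S_{a,b}$ is the leading monomial of an element of $R_{a,b}$,
for any diagonal order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Only (\ref{eq:hankel}) remains. Let $d \leq c$, and let $\kappa$ be the denominator in (\ref{eq:hankel}).
By Weyl's dimension formula, $s_\nu(1^d) s_\nu(1^c)$ is a polynomial of degree $N-d$ in $\nu_1,\ldots,\nu_d$. Its top degree form is $F(\nu)/\kappa$, where
$$ F(y) \,=\, \prod_{i<j} (y_i-y_j)^2 \, \prod_{i} y_i^{c-d}. $$
We compute the limit of $k^{-N} \dim R_{ka,kb}$ for $k \to \infty$ in two ways: from the bigraded Hilbert polynomial,
and from Proposition~\ref{prop:hilbert} as a limit of Riemann sums. The result is
$$ \sum_{j=0}^N \delta_j \,\frac{a^j\, b^{N-j}}{j!\,(N-j)!} \,\,=\,\,
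\frac{1}{d!\,\kappa} \int_{\,y \geq 0,\,\, \sum_i (y_i-a)_+ \leq b} F(y)\, dy. $$
Both sides are homogeneous and continuous, so this holds for all real $a,b > 0$.
Set $a = z$, multiply by $e^{-b}$, and integrate over $b > 0$. We obtain
$$ \sum_{j=0}^N \delta_j \frac{z^j}{j!} \,=\, \frac{1}{d!\,\kappa} \int_{y \geq 0} F(y) \prod_{i} e^{-(y_i-z)_+} \,dy
\,=\, \frac{1}{\kappa} \det \biggl[ \int_0^\infty y^{c-d+i+j} e^{-(y-z)_+} dy \biggr]_{0 \leq i,j < d}. $$
The second equality is Andr\'eief's identity, applied to the two Vandermonde factors of $F$.
The entries of this matrix are the ones in (\ref{eq:hankel}), because
$$ \int_0^\infty y^k e^{-(y-z)_+} dy \,=\, \frac{z^{k+1}}{k+1} + \sum_{i=0}^k \binom{k}{i} z^i (k-i)! \,=\, k! \, e_{k+1}(z). $$
This completes the proof.
\end{proof}

For Theorem~\ref{thm:eight}, we compute the top eight multidegrees exactly, and we bound the others by log-concavity.

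\begin{proof}[Proof of Theorem~\ref{thm:eight}]
We may assume $2 \leq d \leq c$. Put $r_k = \delta_{N-k}/f^\square$, so the ratio in question is $r_0 + \cdots + r_N$.
For $\nu \subseteq \square$ let $g_\nu = f^{\nu^\vee}/f^\square$, and let $g_\nu = 0$ for all other $\nu$. If $|\nu| < N$, then $g_\nu$ is
the sum of the $g_{\nu^+}$, where $\nu^+$ arises from $\nu$ by adding a box. In particular,
$\sum_{|\nu|=k} f^\nu g_\nu = 1$ for $k \leq N$. The hook length formula gives (see \cite{Sta})
\begin{equation}
\label{eq:g}
g_\nu \,=\, \frac{f^\nu}{k!} \cdot \frac{\prod_{(i,j) \in \nu} w_{j-i}}{N(N-1) \cdots (N-k+1)},
\quad \text{where } k = |\nu| \text{ and } w_l = (d+l)(c-l).
\end{equation}
For $\nu = (\alpha\,|\,\beta)$ we set $q_\nu = f^\nu - \det\bigl[\binom{\alpha_i+\beta_j}{\alpha_i}\bigr]$. Then
Proposition~\ref{prop:multideg} and (F2) say that
$$ 1 - r_k \,=\, \sum_{|\nu|=k} q_\nu \, g_\nu. $$
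The number $q_\nu$ is zero for hooks, and it is invariant under conjugation. Up to conjugation, these are the other
partitions with at most seven boxes:
$$ \begin{array}{c|c|c|ccc|cccc}
\nu & 22 & 32 & 42 & 33 & 321 & 52 & 43 & 421 & 331 \\ \hline
f^\nu & 2 & 5 & 9 & 5 & 16 & 14 & 14 & 35 & 21 \\
q_\nu & 1 & 3 & 6 & 4 & 11 & 10 & 12 & 26 & 18 \\
f^{\nu/22} & 1 & 1 & 1 & 1 & 2 & 1 & 2 & 3 & 3
\end{array} $$
Write $\theta = g_{22}$. Then $r_0 = r_1 = r_2 = r_3 = 1$ and $r_4 = 1-\theta$. Since $f^{22} \theta \leq 1$,
we have $r_4 \geq 1/2$. This proves the lower bound.

For $d=2$, the ratio is $(2C_{n-1}-1)/C_{n-2} = 8 - 12/n - 1/C_{n-2}$, by \cite[Theorem 2]{BSS}. This
equals $9/2$ for $n=4$, and it tends to $8$ from below. Hence both constants are optimal. For $d=c=3$ the ratio is $250/42$.
From now on we assume $d \geq 3$ and $N \geq 12$.

We have $\theta = \sum_{|\nu|=k} f^{\nu/22} g_\nu$ for $4 \leq k \leq N$. For $|\nu|=7$, the table shows that
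$q_\nu = 4 \sum q_{\nu^-} - 14 f^{\nu/22}$, where $\nu^-$ runs over the partitions obtained by removing a box from $\nu$.
Defining $\eta$ by the middle equation, we find
$$ r_5 = 1 - 3\theta, \qquad r_6 = 1 - \eta\, \theta, \qquad r_7 = 1 - (4\eta-14)\,\theta. $$
We evaluate $\theta$ and $\eta$ with (\ref{eq:g}). Using $d \geq 3$ and $c^2 \geq N$, we get
$$ \theta \,=\, \frac{N(d^2-1)(c^2-1)}{12(N-1)(N-2)(N-3)} \,\geq\, \frac{2}{27} \cdot \frac{N^2}{(N-2)(N-3)}, $$
\begin{align*}
\eta \,&=\, \frac{54(w_2w_3 + w_{-2}w_{-3}) + 20(w_1w_2+w_{-1}w_{-2}) + 176\, w_2w_{-2}}{60(N-4)(N-5)} \\
&=\, \frac{27N-143}{5(N-5)} + \frac{2(c-d)^2}{5(N-4)(N-5)}.
\end{align*}
Discard the last summand, and abbreviate $Q = (N-2)(N-3)(N-5)$. For $N \geq 12$ we have
$(27N-143)N^2 \geq 27\,Q$ and $(11N-79)N^2 \geq 11\,Q$. These two inequalities give
$$ 1 - r_6 \,=\, \eta\,\theta \,\geq\, \frac{2}{5} \quad {\rm and} \quad r_6 - r_7 \,=\, (3\eta-14)\,\theta \,\geq\, \frac{22}{135}. $$

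The $\delta_j$ are the mixed intersection numbers of two nef divisors on the irreducible variety $\G(d,n)$.
By the Khovanskii--Teissier inequalities \cite[Section 1.6]{Laz}, the positive sequence $r_0,\ldots,r_N$ is log-concave.
Hence $r_{6+i} \leq r_6 (r_7/r_6)^i$, and
$$ \sum_{k=0}^N r_k \,\,\leq\,\, 6 - 4\theta + \frac{r_6^2}{r_6-r_7} \,\,\leq\,\, 6 - \frac{8}{27} + \frac{243}{110} \,\,<\,\, 8. $$
This is the desired upper bound.
\end{proof}

\section{Squarefree Gr\"obner bases for $\G(d,n)$ and $\T(d,n)$}
\label{sec4}

It remains to prove Theorem~\ref{thm:groebner}. We now label the variables by the generators in (\ref{eq:RS}).
The ideal of $\T(d,n)$ is the kernel of the map
$$ \CC[\xi,\psi] \,\rightarrow\, S, \qquad \xi_\varnothing \mapsto s, \quad \xi_p \mapsto s x_p, \quad \psi_A \mapsto t x^A. $$
Up to signs of the variables, the ideal of $\G(d,n)$ is obtained by using $\det_A$ instead of $x^A$.
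The polytope ${\rm CFFLV}(d,n)$ is the convex hull of the exponent vectors of the generators of $S$.

For antichains $A$ and $A'$, we write $A \leq A'$ if every element of $A$ lies weakly below some element of $A'$.
This is the {\em PBW poset} of \cite[Section 4]{BSS}. Fix any total order on the variables such that
\begin{itemize}
\item $\xi_\varnothing$ is the smallest variable, and
\item $A < A'$ implies $\psi_A < \psi_{A'}$.
\end{itemize}
The other variables $\xi_p$ can be placed anywhere. The order in \cite[Example 13]{BSS}, which puts $\xi_p$ immediately before
$\psi_{\{p\}}$, is one such choice. We use the induced reverse lexicographic order on $\CC[\xi,\psi]$.

A {\em factorization} of a monomial $m \in S$ is a monomial in $\CC[\xi,\psi]$ that maps to $m$.
A variable {\em divides} $m$ if it occurs in some factorization. The standard monomials of $\T(d,n)$ are the smallest factorizations of the monomials in $S$.
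Since the order is reverse lexicographic, the standard factorization of $m$ contains the smallest variable that divides $m$.
The next lemma is the main step. Its proof adapts the sorting technique of \cite[Chapter 14]{Stu}.

\begin{lemma} \label{lem:sort}
Let $m \neq 1$ be a monomial in $S$, let $k \geq 1$, and let $y$ be the smallest variable that divides $m^k$. Then $y$ divides $m$.
\end{lemma}

\begin{proof}
Write $m = x^{\bf v} t^a s^b$. The standard factorization of $m^k$ contains $y$, and it has the form
\begin{equation}
\label{eq:fact}
\xi_\varnothing^{\,kb - |{\bf w}|} \cdot \xi^{\bf w} \cdot \psi_{A_1} \cdots \psi_{A_{ka}}, \qquad \text{where }\,
k{\bf v} = {\bf w} + \sum_{i} \one_{A_i} \,\text{ and }\, |{\bf w}| \leq kb.
\end{equation}

We first show that the $A_i$ are pairwise comparable, using the relations of Hibi and Li \cite{HL}.
Suppose that $A$ and $A'$ are incomparable. Let $A^+$ be the set of maximal elements of $A \cup A'$, and let
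$A^- = (A \cap A') \cup ((A \cup A') \backslash A^+)$. Then $\one_A + \one_{A'} = \one_{A^+} + \one_{A^-}$.
Every element of $A^-$ lies weakly below an element of $A$ and weakly below an element of $A'$. No element of $A \cup A'$ can lie
strictly below it, because $A$ and $A'$ are antichains. Hence $A^-$ is an antichain with $A^- < A$ and $A^- < A'$.
So $\psi_{A^+} \psi_{A^-}$ is smaller than $\psi_A \psi_{A'}$, and the latter is not standard.

We may thus assume $A_1 \leq \cdots \leq A_{ka}$. For each $p \in P$, the set $\{i : p \in A_i\}$ is an interval.
Indeed, if $i<j<l$ and $p \in A_i \cap A_l$, then $p \preceq p' \preceq p''$ for some $p' \in A_j$ and $p'' \in A_l$. This forces $p = p'' = p'$.
The interval has at most $k v_p$ elements, so at most $v_p$ of them lie in any residue class modulo $k$. Therefore the vectors
$$ {\bf w}^{(r)} \,=\, {\bf v} \,- \sum_{i \,\equiv\, r \bmod k} \one_{A_i} \qquad \text{for } r = 1,\ldots,k $$
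are nonnegative. Each of these sums has $a$ terms, and ${\bf w}^{(1)} + \cdots + {\bf w}^{(k)} = {\bf w}$.

If $|{\bf w}^{(r)}| < b$ for some $r$, then $\xi_\varnothing$ divides $m$. As this is the smallest variable, we have $y = \xi_\varnothing$, and we are done.
Otherwise $|{\bf w}| \leq kb$ implies $|{\bf w}^{(r)}| = b$ for all $r$. The $k$ monomials
$\xi^{{\bf w}^{(r)}} \prod_{i \equiv r} \psi_{A_i}$ are then factorizations of $m$, and their product is (\ref{eq:fact}).
One of them contains $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groebner}]
For every diagonal order, the initial algebra of $R$ contains $S$. The two algebras have the same Hilbert function, by
Proposition~\ref{prop:hilbert}. Hence they are equal, and part 1 holds.

A monomial ideal is squarefree if and only if all powers of standard monomials are standard. We prove this for
the initial ideal of $\T(d,n)$, by induction on the degree. Let $M \neq 1$ be standard, with image $m \in S$ and smallest variable $y$.
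Then $y$ is the smallest variable that divides $m$. By Lemma~\ref{lem:sort}, no smaller variable divides $m^k$.
Let $M'$ be the standard factorization of $m^k$. Both $M'$ and $M^k$ involve only variables $\geq y$, and
$M' \leq M^k$. In the reverse lexicographic order, this means that the exponent of $y$ in $M'$ is at least its exponent in $M^k$.
So $M'/y^k$ is a standard monomial with the same image as $(M/y)^k$. The latter is standard by induction. Hence $M' = M^k$, as desired.

Give $x_{ij}$ the weight $ij$, and give $s$ and $t$ the weight zero. This selects the diagonal term of every minor. Let $\omega$ assign to each variable of
$\CC[\xi,\psi]$ the weight of its image in $S$. By part~1 and \cite[Theorem 11.4]{Stu}, the ideal of $\T(d,n)$ is the $\omega$-initial
ideal of $\G(d,n)$. Now compare monomials by $\omega$, and break ties reverse lexicographically. The initial ideal of $\G(d,n)$ for this order is the
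squarefree ideal found above. This proves part 2.

A squarefree initial ideal of a toric ideal defines a regular unimodular triangulation \cite[Chapter 8]{Stu}.
The number of its maximal simplices is $\deg \T(d,n) = \deg V$. By Section~\ref{sec2}, this is the CC degree. This proves part 3.
\end{proof}

We close with two remarks on the scope of our arguments.

\begin{remark} \label{rmk:order}
In \cite[Example 13]{BSS}, the reverse lexicographic order alone gives $\G(3,6)$ and $\T(3,6)$ the same initial ideal.
This does not persist. Let $d=c=4$, and let $X_{ij}$ denote the cofactors of $X$. Expanding along the first row and the
first two columns, we get
$$ x_{13} X_{13} + x_{14} X_{14} \,- \sum_{i \geq 2,\, j \leq 2} x_{ij} X_{ij} \,+\, \det X \,=\, 0. $$
This is a bilinear relation on $\G(4,8)$. The diagonal of $X_{13}$ is $A = \{21,32,44\}$. Order the variables as in \cite{BSS},
using a linear extension of the PBW poset that refines its rank. Then $\xi_{22} < \psi_A$, and the leading monomial of the relation is
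$\xi_{13}\psi_A$. But this monomial is the only factorization of its image in $S$, so it is standard for $\T(4,8)$.
Thus the weight $\omega$ cannot be dropped if the two initial ideals are to agree. We do not know whether the reverse lexicographic initial ideal
of $\G(d,n)$, taken without $\omega$, is squarefree for all $d$ and $n$. If \cite[Conjecture 14]{BSS} is read as
prescribing that order for $\G(d,n)$, then this point remains open.
\end{remark}

\begin{remark}
Lemma~\ref{lem:sort} holds for every finite poset $P$. Hence the Cayley sum of any chain polytope with the standard simplex has a regular
unimodular triangulation. The proof of Proposition~\ref{prop:multideg} also extends. It needs only that $B^-$ acts on the big cell by affine-linear maps,
and that the $B$-stable Schubert varieties meet this cell in cones. Both hold for all cominuscule varieties, such as spinor varieties and Lagrangian Grassmannians.
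In each case the total degree of the graph is $\sum_w \deg(\Omega_w) \cdot {\rm mult}_0(\Sigma_w)$, where $w$ runs over the Schubert classes.
\end{remark}

\end{document}
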